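\documentclass[a4paper,11pt]{article}
\usepackage[margin=2.6cm]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{remark}[theorem]{Remark}
\newcommand{\E}{\mathbb E}
\renewcommand{\P}{\mathbb P}
\newcommand{\R}{\mathbb R}
\newcommand{\one}{\mathbf 1}
\newcommand{\cF}{\mathcal F}
\newcommand{\cG}{\mathcal G}
\newcommand{\cH}{\mathcal H}
\newcommand{\cK}{\mathcal K}
\newcommand{\cC}{\mathcal C}
\newcommand{\cP}{\mathcal P}
\newcommand{\cW}{\mathcal W}
\newcommand{\bg}{\mathbf g}
\DeclareMathOperator{\Var}{Var}
\DeclareMathOperator{\sym}{sym}
\DeclareMathOperator{\dist}{dist}
\DeclareMathOperator{\vol}{vol}
\DeclareMathOperator{\tr}{tr}
\DeclareMathOperator{\col}{col}

\begin{document}
\title{Berry--Esseen bounds for generalized $U$-statistics\\ with non-normal limits}
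\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We prove Berry--Esseen bounds for every generalized $U$-statistic whose kernel is fixed and has a finite fourth moment. No rank, smoothness or connectivity condition is imposed. For a completely degenerate kernel of any order, the Kolmogorov distance to the limiting Gaussian chaos is $O(n^{-1/4})$. For an arbitrary kernel it is $O(n^{-1/\max(4,m)})$, where $m$ is the degree of the limit. Away from finitely many points, the error is always $O(n^{-1/2})$. The uniform bounds are attained for every $m\ge2$, and the fourth moment cannot be replaced by a lower one. The results include classical degenerate $U$-statistics and are applied to subgraph counts.

\medskip\noindent\textbf{MSC:} Primary 60F05; secondary 62E17, 05C80.
\end{abstract}

\section{Introduction}

Attach a random variable $X_v$ to each vertex $v\ge1$ and a random variable $Y_{uv}=Y_{vu}$ to each pair of distinct vertices. Suppose that all these variables are independent and that each of the two families is identically distributed. A symmetric kernel $f$ of order $k$ defines the generalized $U$-statistic
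\[
S_{n,k}(f)=\sum_{1\le v_1<\dots<v_k\le n}f(X_{v_1},\dots,X_{v_k};Y_{v_1v_2},\dots,Y_{v_{k-1}v_k}).
\]
Classical $U$-statistics and subgraph counts in dense random graphs are the main examples.

Janson and Nowicki \cite{JN} found all the limit laws. The standardized statistic converges to a polynomial in possibly infinitely many Gaussian variables. Its degree $m$ is the largest number of components of a principal support graph of $f$ (see Section 2). When $m=1$ the limit is normal, and Zhang \cite{Zh} proved a Berry--Esseen bound of order $n^{-1/2}$ under a fourth moment. The non-normal case was left open there.

For $m\ge2$ the problem contains that of classical degenerate $U$-statistics, where $m$ is the order of the first nonzero Hoeffding projection. The case $m=2$ has been studied in depth. Following G\"otze \cite{G79}, Bentkus and G\"otze \cite{BG} obtained an Edgeworth approximation with error $O(n^{-1})$ when at least nine eigenvalues of the kernel are nonzero. Yanushkevichiene \cite{Ya} obtained the rate $n^{-1/12}$ using only one; see \cite{CK} for a recent account. For higher orders, G\"otze \cite{G84} proved rates and expansions under smoothness conditions on the limit. Without such conditions, the best bound that we know is $O(n^{-1/(6m+2)})$, due to Huang, Austern and Orbanz \cite{HAO}, who build on \cite{MOO,CW}. They also show, for even $m$ and under a third moment, that the error can be of order $n^{-1/(6m)}$ if the model changes with $n$.

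In this paper, we find the optimal rates for fixed kernels. For completely degenerate kernels, the rate is $n^{-1/4}$ whatever the order. For general kernels it is $n^{-1/\max(4,m)}$. Any loss from the classical rate $n^{-1/2}$ occurs near finitely many points.

The proof has three steps. First, we write the statistic, up to a remainder, as a polynomial $P$ in finitely many statistics whose kernels cannot be decomposed further. The remainder is expressed through the derivatives of $P$. Second, we prove a Berry--Esseen bound of order $n^{-1/2}$ for any vector of such statistics. Third, we show that $P$ solves an elliptic equation. This forces $P$ to be at most quadratically flat outside a set of codimension two, which accounts for the exponents $1/4$ and $1/m$.

Several of the ideas come from earlier work. Decompositions into polynomials of high rank are used in algebra \cite{ESS} and, in approximate form, for Gaussian polynomials by Kane \cite{Ka}, who also compares polynomials with their derivatives. Related regularity results for Wiener chaos are in \cite{HMP}. We use G\"otze's symmetrization \cite{G79} and his method of weights \cite{G85}, a positivity argument of Lovett \cite{Lo}, and a differentiation argument of Bik, Draisma and Eggermont \cite{BDE}. The third step is modelled on estimates for critical sets of elliptic equations \cite{NV}.

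Section 2 states the main results, and Section 3 applies them to subgraph counts. Section 4 contains the Berry--Esseen bound for vectors. The upper bounds are proved in Section 5 and the remaining results in Section 6. Two lemmas are proved in the appendix.

\section{Main results}

Write $[n]=\{1,\dots,n\}$ and $\|\xi\|_p=(\E|\xi|^p)^{1/p}$ for $p>0$. For a set $B$ of vertices, let $\cF_B=\sigma(X_v,Y_{uv}:u,v\in B)$. Let $\Pi_v$ be the operator that integrates out $X_v$ and all the $Y_{uv}$. These operators commute.

A \emph{kernel of order $\ell$} is an $\cF_{[\ell]}$-measurable function $g$. For an injective $\alpha:[\ell]\to[n]$, let $g(\alpha)$ be its value on the vertices $\alpha(1),\dots,\alpha(\ell)$. Sums over $\alpha$ always run over injective maps. The kernel is \emph{canonical} if $\Pi_vg=0$ for all $v\in[\ell]$, and we then put
\[
U_n(g)=n^{-\ell/2}\sum_\alpha g(\alpha).
\]
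Let $\cK_\ell$ be the space of symmetric canonical kernels of order $\ell$ in $L^4$, with $\cK_0=\R$. We extend $U_n$ linearly to $\bigoplus_\ell\cK_\ell$.

Throughout, $f$ is a symmetric, nonconstant kernel of order $k$. With $f_\ell=\prod_{v\le\ell}(1-\Pi_v)\E\{f\mid\cF_{[\ell]}\}$, the Hoeffding decomposition reads
\begin{equation}\label{hoeff}
S_{n,k}(f)-\E S_{n,k}(f)=\sum_{\ell=1}^k\binom{n-\ell}{k-\ell}\frac{n^{\ell/2}}{\ell!}U_n(f_\ell).
\end{equation}
The \emph{principal degree} $d$ is the least $\ell\ge1$ with $f_\ell\ne0$. The kernel is \emph{completely degenerate} if $d=k$.

For a graph $G$ with vertex set $B$, let $\mathcal M_G$ consist of the $L^2$ functions of $(X_v)_{v\in B}$ and $(Y_e)_{e\in E(G)}$ that integrate to zero over each $Y_e$, $e\in E(G)$, and over each $X_v$ with $v$ isolated. Let $\cH_B$ be the sum of the $\mathcal M_G$ over connected graphs on $B$. The canonical $L^2$ kernels of order $\ell$ form the orthogonal sum
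\begin{equation}\label{orth}
\bigoplus_{V(G)=[\ell]}\mathcal M_G=\bigoplus_\pi\bigotimes_{B\in\pi}\cH_B,
\end{equation}
where $\pi$ runs over the partitions of $[\ell]$. We write $g=\sum_\pi g_\pi$ accordingly. The projections are finite linear combinations of conditional expectations, so they preserve $L^4$ and $L^\infty$. The \emph{principal support graphs} are the $G$ for which $f_d$ has a nonzero component in $\mathcal M_G$. Let $m$ be the largest number of connected components of such a graph. For a classical $U$-statistic, $m=d$.

We use the limit theorem of \cite{JN} in the following form; see also \cite[Chapter 11]{Ja}. For canonical $L^2$ kernels, the variables $U_n(g)$ converge jointly in distribution to variables $I(g)$. These are linear in $g$ and lie in finite sums of Wiener chaoses, so they have all moments. They are jointly normal for kernels in the spaces $\cH_B$. Define
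\[
T_n=\frac{S_{n,k}(f)-\E S_{n,k}(f)}{\sqrt{\Var S_{n,k}(f)}},\qquad Z=\frac{I(f_d)}{\sqrt{d!}\,\|f_d\|_2},
\]
\[
\Delta_n(z)=|\P[T_n\le z]-\P[Z\le z]|,\qquad \Delta_n=\sup_{z\in\R}\Delta_n(z).
\]
Constants $C,c>0$ may depend on the kernels and on the laws of $X_1$ and $Y_{12}$, but not on $n$ or $z$.

\begin{theorem}\label{main}
If $\|f\|_4<\infty$, then
\[
\Delta_n\le Cn^{-1/\max(4,m)}.
\]
If moreover $f$ is completely degenerate, then $\Delta_n\le Cn^{-1/4}$.
\end{theorem}

Let $h\otimes h'$ denote the product of two kernels placed on disjoint sets of vertices, and let $\sym$ denote symmetrization. An element of $\cK_\ell$ is \emph{decomposable} if it is a finite sum of kernels $\sym(h\otimes h')$ with $h\in\cK_i$, $h'\in\cK_{\ell-i}$ and $0<i<\ell$.

\begin{theorem}\label{local}
If $\|f\|_4<\infty$, then there is a finite set $\cC\subset\R$ such that, for every $a>0$,
\[
\sup_{\dist(z,\cC)\ge a}\Delta_n(z)\le C_an^{-1/2}.
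\]
If $f_d$ is not decomposable, then $\Delta_n\le Cn^{-1/2}$. This is the case whenever at least one principal support graph is connected.
\end{theorem}

Thus a test based on any degenerate $U$-statistic with a fourth moment, calibrated by its limit law, has level error $O(n^{-1/2})$ at all but finitely many thresholds. Binomial variables show that this order cannot be improved in general. The next theorem gives the optimality of Theorem \ref{main}. All its examples are classical $U$-statistics.

\begin{theorem}\label{lower}
\textup{(a)} For every $m\ge2$, there is a completely degenerate kernel of order $m$, with all moments finite, such that $\liminf n^{1/4}\Delta_n>0$.

\textup{(b)} For every $m\ge5$, there is a kernel with $d=m$, $k=m+1$ and all moments finite, such that $\liminf n^{1/m}\Delta_n>0$.

\textup{(c)} For every $2\le p<4$, there is a completely degenerate kernel of order two in $L^p$ such that $n^{1/4}\Delta_n\to\infty$.
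\end{theorem}

\begin{remark}
The constants are not explicit. They depend on the structure of $f$, and not only on its moments as in \cite{Zh,HAO}. In particular, our bounds do not apply to kernels that vary with $n$, and they do not conflict with the lower bounds of \cite{HAO}.
\end{remark}

\section{Applications}

Let $\kappa:[0,1]^2\to[0,1]$ be a graphon, that is, a symmetric measurable function. Take $X_v$ and $Y_{uv}$ uniform on $[0,1]$, and join $u,v\in[n]$ when $Y_{uv}\le\kappa(X_u,X_v)$. The number of copies of a graph $F$ and the number of induced copies are generalized $U$-statistics with bounded kernels. Their limits need not be normal \cite{BCJ}. Theorems \ref{main} and \ref{local} give the following at once.

\begin{theorem}
Fix $\kappa$ and $F$, and consider either count, assumed nonconstant. Then $\Delta_n\le Cn^{-1/\max(4,m)}$, and $\Delta_n(z)=O(n^{-1/2})$ for all but finitely many $z$. If some principal support graph is connected, then $\Delta_n\le Cn^{-1/2}$.
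\end{theorem}

Now let $\kappa\equiv p\in(0,1)$, and let $F$ have at least two vertices. For a graph $H$ without isolated vertices, put
\[
s(H)=\sum_{\alpha:V(H)\to V(F)}\ \prod_{ij\in E(H)}a_{\alpha(i)\alpha(j)},\qquad a_{uv}=\one\{uv\in E(F)\}-p.
\]
The induced count of $F$ is asymptotically normal unless $s$ vanishes on the edge, the $2$-star and the triangle, in which case $F$ is called \emph{$p$-proportional}. Rates in the normal cases are given in \cite{Zh}. See \cite{SSZ} for constructions of proportional graphs and of graphs on which further $s(H)$ vanish. The next theorem treats the remaining case.

\begin{theorem}\label{ER}
Let $F$ be $p$-proportional, and consider its induced count. If $s(H)\ne0$ for some connected $H$ on four vertices, then $\Delta_n\le Cn^{-1/2}$. Otherwise, $cn^{-1/4}\le\Delta_n\le Cn^{-1/4}$ for all large $n$.
\end{theorem}

\section{A Berry--Esseen bound for regular vectors}

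\subsection{Berry--Esseen bound}

Let $\bg=(g_1,\dots,g_r)$ with $g_i\in\cK_{\ell_i}$ and $\ell_i\ge1$. We call $\bg$ \emph{regular} if no nontrivial linear combination of entries of the same order is decomposable. Put $V_n=U_n(\bg)$ and $V=I(\bg)$.

A \emph{block} is a set $B\subset[n]$ with $|B|\ge cn$; constants may depend on this $c$. A random variable \emph{omits a block} if, for some block $B$, it is measurable with respect to $\cF_{B^c}$ and auxiliary variables independent of everything else. From now on $n$ is large, and $N$ denotes an arbitrarily large exponent on which constants may depend.

\begin{theorem}\label{vector}
Let $\bg$ be regular. Then $|\E e^{i\langle t,V\rangle}|\le C(1+|t|)^{-N}$, so $V$ has a bounded Lipschitz density $\phi$. There is an independent random vector $\eta$, with a Schwartz density and $\P[|\eta|\le1]>0$, for which the following hold with $\widetilde V_n=V_n+n^{-1/2}\eta$.

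\textup{(i)} The density $\phi_n$ of $\widetilde V_n$ satisfies $\|\phi_n-\phi\|_{L^1}\le Cn^{-1/2}$.

\textup{(ii)} Let $\nu(dx)=\phi(x)^{1/16}dx$ and $\theta>0$. Suppose that $u:\R^r\to[0,\infty]$ satisfies $\nu(u\le\delta)\le D\delta^\theta$ for all $\delta>0$. If $\xi\ge0$ omits a block, then
\[
\P[u(\widetilde V_n)\le\xi]\le Cn^{-1/2}+CD\|\xi^\theta\|_{4/3},
\]
where $C$ does not depend on $u$, $D$ or $\xi$.
\end{theorem}

Part (ii) plays the role that the randomized concentration inequality of Chen and Shao \cite{CS} plays in normal approximation.

\subsection{Preliminary lemmas}

We use two elementary facts. First, for a canonical $g\in L^4$ and real numbers $c_\alpha$,
\begin{equation}\label{burk}
\Bigl\|\sum_\alpha c_\alpha g(\alpha)\Bigr\|_4\le C\|g\|_4\Bigl(\sum_\alpha c_\alpha^2\Bigr)^{1/2}.
\end{equation}
To see this, group the terms by their largest vertex, apply Burkholder's inequality, and repeat with the next largest vertex.

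Second, given $q+1$ disjoint blocks, every $q$-tuple of vertices avoids one of them. By inclusion--exclusion, a sum over $q$-tuples is a signed sum of boundedly many subsums, each over all the tuples that avoid a nonempty union of these blocks. We call this \emph{splitting}.

For weights $w=(w_v)$, let $V(w)$ have coordinates $\sum_\alpha g_i(\alpha)\prod_aw_{\alpha(a)}$. Let $\cW_n$ be the set of $w$ such that $w_1,w_2\in[0,n^{-1/2}]$ and the other nonzero weights are $j$ copies of $n^{-1/2}$ and $2(n-1-j)$ copies of $(2n)^{-1/2}$, for some $j$. For such $w$, a block means a set of at least $cn$ vertices with a common weight $n^{-1/2}$ or $(2n)^{-1/2}$.

\begin{lemma}\label{swap}
Let $\bg$ be any vector of canonical $L^4$ kernels, and let $\psi\in C_b^3(\R^r)$. Then
\[
|\E\psi(V_n)-\E\psi(V_{2n})|\le Cn^{-1/2}\sup|\E\{R\,\partial^\beta\psi(V(w))\}|.
\]
The supremum is over $w\in\cW_n$, $|\beta|\in\{2,3\}$, and all $R$ that omit a block and satisfy $\|R\|_{4/3}\le1$. The constant depends only on $r$ and on the orders and $L^4$ norms of the kernels. Moreover, for $w\in\cW_n$ and $y\ge1/2$,
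\begin{equation}\label{tail}
\P[|V(w)|>y]\le Cy^{-N}+Cn^{-1/2}.
\end{equation}
\end{lemma}

\begin{proof}
With $(a,b)=(w_1,w_2)$, write $V(w)=V^0+aV^1+bV^2+abV^{12}$ and $h(a,b)=\E\psi(V(w))$. The function $h$ is symmetric, and $\partial_ah(0,b)=0$ because $\Pi_1V^1=\Pi_1V^{12}=0$. Hence its second-order Taylor polynomial at $0$ depends only on $a^2+b^2$. Replacing $(n^{-1/2},0)$ by $((2n)^{-1/2},(2n)^{-1/2})$ therefore costs at most $Cn^{-3/2}$ times the supremum of the third derivatives of $h$.

These derivatives are sums of terms $\E\{R\,\partial^\beta\psi(V(w))\}$, where $R$ is a product of $|\beta|\in\{2,3\}$ coordinates of $V^1+bV^{12}$, $V^2+aV^{12}$ and $V^{12}$. Split $R$. Each subsum is the same product with some weights set to zero, so it is bounded in $L^{4/3}$ by \eqref{burk}. Making $n$ replacements proves the first claim.

The same replacements, followed by telescoping over $2n,4n,\dots$, give $|\E\psi(V(w))-\E\psi(V)|\le Cn^{-1/2}\|\psi\|_{C^3}$. Here we also use that changing $w_1,w_2$ moves $V(w)$ by $O(n^{-1/2})$ in $L^2$. A smooth cutoff and the moments of $V$ give \eqref{tail}.
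\end{proof}

Next, replace each vertex $v$ by two vertices $v^+,v^-$, and let $\cG$ be generated by all the vertex and edge variables of this doubled array. Take independent uniform signs $\epsilon_v,\epsilon_v'$ and independent uniform colours $\col(v)\in[\ell]$. For a canonical kernel $g$ of order $\ell$, put
\[
g^\circ(\alpha)=2^{-\ell}\sum_{e\in\{\pm1\}^\ell}e_1\cdots e_\ell\,g(\alpha(1)^{e_1},\dots,\alpha(\ell)^{e_\ell}),
\]
\[
D_M(g)=M^{-\ell/2}\sum_{\alpha:[\ell]\to[M]}g^\circ(\alpha)\prod_{a=1}^\ell(\epsilon_{\alpha(a)}-\epsilon'_{\alpha(a)})\one\{\col(\alpha(a))=a\},
\]
and $b_M(s)=\E e^{isD_M(g)}$. The variable $D_M(g)$ is again of the form $U_M(\cdot)$, for a canonical kernel on enlarged vertex and edge spaces. (Independent uniform labels on the vertices orient each edge, and so fix the order of its four variables.)

Let $D$ be this sum, possibly with weights, and let $D^B$ be the subsum over the $\alpha$ with values in $B$. Write $\E_\epsilon$ for expectation over the signs. If $R$ does not depend on the signs in $B$, then
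\begin{equation}\label{pos}
|\E_\epsilon\{Re^{isD}\}|\le\E_\epsilon|R|\cdot\E_\epsilon e^{isD^B},\qquad\text{and}\quad \E_\epsilon e^{isD^B}\ge0.
\end{equation}
Indeed, integrating the terms with $\alpha(1)\in B$ over the signs of colour $1$ in $B$ gives a product of squared cosines. This is nonnegative, so we obtain an upper bound by replacing $R$ with $|R|$ and deleting all other terms. Repeat with the colours $2,\dots,\ell$.

The next lemma is the place where regularity is used. It is proved in the appendix.

\begin{lemma}\label{bias}
Let $\bg$ be regular. There is $c_0>0$, independent of $N$, such that the following holds uniformly over $g=\sum_{\ell_i=\ell}t_ig_i$ with $\sum t_i^2=1$. We have $b_M(s)\le Cs^{-N}$ for $0<s\le M^{1/8}$ and, if $\ell=1$, also for $0<s\le c_0\sqrt M$.
\end{lemma}

Given $w\in\cW_n$ and a block $B$, we realize $V(w)$ by using the vertex $v^{\epsilon_v}$ for $v\in B$ and the vertex $v^+$ for $v\notin B$. Then $\cF_{B^c}\subset\cG$. Given $\cG$, the vector $V(w)$ is a polynomial in the signs, of degree at most $L=\max\ell_i$. Put $\sigma^2=\E\{|V(w)|^2\mid\cG\}$. Hypercontractivity and the Paley--Zygmund inequality give $\P[|V(w)|\ge\sigma/2\mid\cG]\ge c$. Thus, by \eqref{tail},
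\begin{equation}\label{sigma}
\P[\sigma>y]\le Cy^{-N}+Cn^{-1/2},\qquad y\ge1.
\end{equation}

\begin{lemma}\label{fourier}
Let $\bg$ be regular, $\gamma=1/(10L)$ and $\varphi(t)=\E\{e^{i\langle t,V(w)\rangle}\mid\cG\}$. Then
\[
\E\bigl\{\one\{\sigma\le|t|^\gamma\}|\varphi(t)|\bigr\}\le C|t|^{-N},\qquad 1\le|t|\le c_0\sqrt n.
\]
\end{lemma}

\begin{proof}
We may assume that $|t|$ is large. Let $t^{(\ell)}$ collect the coordinates with $\ell_i=\ell$, and choose $\ell\in[L]$ to maximize $|t^{(\ell)}||t|^{5\gamma\ell}$. Then
\[
|t^{(\ell)}|\ge c|t|^{1/2},\qquad |t^{(\ell')}|\le|t|^{-5\gamma}|t^{(\ell)}|\quad\text{for }\ell'>\ell.
\]
Let $w_0$ be the common weight on $B$, and let $M$ be the least integer for which
\[
s:=\ell!\,|t^{(\ell)}|(w_0^2M)^{\ell/2}\ge|t|^\gamma.
\]
If $\ell=1$, then $s\le c_0\sqrt M$. If $\ell\ge2$, then $M\ge cn/|t|\ge c|t|$. In both cases $M$ is large, $s\le2|t|^\gamma$ and $M\le|B|$.

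Choose an ordered sample of $M$ distinct vertices of $B$ at random, and colour it at random with $\ell$ colours. Apply the Cauchy--Schwarz inequality once for each colour, resampling the signs of that colour. This replaces the phase by its $\ell$-fold difference, in which a monomial in the signs survives only if it meets every colour. For every choice of sample and colours, we obtain
\[
|\varphi(t)|^{2^\ell}\le\E_\epsilon\exp(isD_M(g)+i\Theta),\qquad g=\sum_{\ell_i=\ell}t_ig_i/|t^{(\ell)}|.
\]
Here $D_M$ is formed on the sample, and $\Theta$ comes from the kernels of order greater than $\ell$.

A given monomial survives with probability at most $C(M/n)^\ell$. By Parseval's identity, on $\{\sigma\le|t|^\gamma\}$,
\[
\E\{\Theta^2\mid\cG\}\le Cs^2|t|^{-10\gamma}\sigma^2\le C|t|^{-6\gamma}.
\]
So, with conditional probability at least $1/2$, the choice satisfies $\E_\epsilon\Theta^2\le C|t|^{-6\gamma}$. Fix such a choice and an integer $J$, and let $Q=\sum_{j<J}(i\Theta)^j/j!$. By hypercontractivity,
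\[
\E_\epsilon|e^{i\Theta}-Q|\le C|t|^{-3\gamma J},\qquad\E_\epsilon|Q|^2\le C.
\]

Divide the sample into $JL+1$ nearly equal consecutive groups $B_j$. Each monomial of $Q$ avoids one of them. Hence $Q=\sum_jQ_j$, where $Q_j$ does not involve $B_j$ and $\E_\epsilon|Q_j|^2\le C$. By \eqref{pos},
\[
|\varphi(t)|^{2^\ell}\le C\sum_j\E_\epsilon e^{isD^{B_j}}+C|t|^{-3\gamma J}.
\]
The terms on the right are nonnegative for every choice. We may therefore average them over all choices, at the cost of a factor $2$, and then take expectations. The $j$th term becomes $b_{M'}(s')$ with $M'=|B_j|$ and $s'=s(M'/M)^{\ell/2}$. Lemma \ref{bias} applies, because $\gamma<1/8$, and because $s'/\sqrt{M'}\le c_0$ when $\ell=1$. Since $J$ and $N$ are arbitrary, Jensen's inequality completes the proof.
\end{proof}

\subsection{Proof of Theorem \ref{vector}}

Put $\gamma_0=1/(72r)$ and $\mathcal E=\{\sigma\le n^{\gamma\gamma_0}\}$. By \eqref{sigma} and Lemma \ref{fourier}, we have $\P[\mathcal E^c]\le Cn^{-1/2}$ and
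\begin{align}
\E|\varphi(t)|&\le C(1+|t|)^{-N}+Cn^{-1/2},&&|t|\le c_0\sqrt n,\label{low}\\
\E\{\one_{\mathcal E}|\varphi(t)|\}&\le C|t|^{-N},&&n^{\gamma_0}\le|t|\le c_0\sqrt n.\label{high}
\end{align}
Letting $n\to\infty$ in \eqref{low} proves the first assertion. Choose $\eta$ with a Schwartz density that is positive at $0$ and whose Fourier transform is supported in $\{|t|\le c_0/4\}$. Let $\varrho_n$ be the density of $n^{-1/2}\eta$, and let $\mu_n$ be the law of $V_n$.

\medskip\noindent\emph{Proof of \textup{(i)}.}
Take a Schwartz function $\chi$ with $\hat\chi=1$ on $\{|t|\le1\}$ and $\hat\chi=0$ on $\{|t|\ge2\}$. Put $\chi_\lambda=\lambda^r\chi(\lambda\,\cdot)$, $\psi_1=\chi$, and $\psi_\lambda=\chi_\lambda-\chi_{\lambda/2}$ for $\lambda=2,4,\dots$. For a signed measure $\mu$ and $K\ge1$, Fourier inversion on $\{|x|\le K\}$ and Markov's inequality outside this ball give
\begin{equation}\label{LP}
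\|\mu*\partial^\beta\psi_\lambda\|_{L^1}\le C\lambda^{|\beta|}\Bigl((K\lambda)^r\sup_{\operatorname{supp}\hat\psi_\lambda}|\hat\mu|+K^{-1}\int(1+|x|)\,d|\mu|\Bigr).
\end{equation}
Let $\lambda_0$ be the power of two in $[n^{\gamma_0},2n^{\gamma_0})$. Applying \eqref{LP} to the law of $V$, with $K$ a large power of $\lambda$, gives $\nabla\phi\in L^1$ and $\|\phi-\phi*\chi_{\lambda_0}\|_{L^1}\le C\lambda_0^{-N}$. Hence
\[
\|\phi-\phi*\chi_{\lambda_0}*\varrho_n\|_{L^1}\le Cn^{-1/2}.
\]
Apply \eqref{LP} in the same way to $\P[\mathcal E,V_n\in\cdot\,]$, using \eqref{high}, for $\lambda_0<\lambda\le c_0\sqrt n/2$. For larger $\lambda$ we have $\psi_\lambda*\varrho_n=0$. Adding the contribution of $\mathcal E^c$, we get
\[
\|\phi_n-\mu_n*\chi_{\lambda_0}*\varrho_n\|_{L^1}\le Cn^{-1/2}.
\]

It remains to treat $\lambda\le2n^{\gamma_0}$. For $R$ and $w$ as in Lemma \ref{swap}, let $\mu=\E\{R;V(w)\in\cdot\,\}$. H\"older's inequality, \eqref{burk} and \eqref{low} give $\int(1+|x|)\,d|\mu|\le C$ and $|\hat\mu(t)|\le C(1+|t|)^{-N}+Cn^{-1/8}$. With $K=\lambda^4$ and $|\beta|\le3$, the right side of \eqref{LP} is at most $C/\lambda$. Lemma \ref{swap} and duality now yield
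\[
\|(\mu_n-\mu_{2n})*\psi_\lambda\|_{L^1}\le Cn^{-1/2}\lambda^{-1}.
\]
Summing over $n,2n,4n,\dots$ and over $\lambda\le\lambda_0$ gives $\|\mu_n*\chi_{\lambda_0}-\phi*\chi_{\lambda_0}\|_{L^1}\le Cn^{-1/2}$. This proves (i).

\medskip\noindent\emph{Proof of \textup{(ii)}.}
Replacing $u,\xi$ by $u^\theta,\xi^\theta$, assume that $\theta=1$. Let $B$ be the block omitted by $\xi$, define $\mathcal E$ using $B$, and put
\[
\phi^*(x)=\E\{\one_{\mathcal E}\varrho_n(x-V_n)\mid\cF_{B^c}\}.
\]
Fourier inversion, Minkowski's inequality, \eqref{low} and \eqref{high} give $\|\phi^*(x)\|_{15}\le C+Cn^{r\gamma_0-1/30}\le C$. Also $\E\phi^*(x)\le\phi_n(x)$. By the Cauchy--Schwarz inequality, $\|\phi^*(x)\|_8\le C\phi_n(x)^{1/16}$. By (i), $\widetilde V_n$ falls in $\{\phi_n>2\phi\}$ with probability $O(n^{-1/2})$. Therefore, by H\"older's and Markov's inequalities,
\begin{align*}
\P[u(\widetilde V_n)\le\xi]&\le Cn^{-1/2}+\int_{\phi_n\le2\phi}\E\{\one\{\xi\ge u(x)\}\phi^*(x)\}\,dx\\
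&\le Cn^{-1/2}+C\int\min\{1,\|\xi\|_{4/3}/u(x)\}^{7/6}\,\nu(dx).
\end{align*}
The last integral is at most $CD\|\xi\|_{4/3}$.\qed

\section{Proofs of Theorems \ref{main} and \ref{local}}

\subsection{A polynomial representation}

Let $h_a\in\cK_{\ell_a}$ for $a\in[j]$. Call the arguments of these kernels \emph{legs}. A \emph{diagram} $\pi$ is a partition of the legs in which no class contains two legs of the same kernel. Assign distinct vertices to the classes, and let $h^\pi$ be the resulting product of the $h_a$. A \emph{pairing} is a diagram whose classes are singletons or pairs. Its \emph{contraction} $[h]_\pi$ is obtained from $h^\pi$ by applying $\Pi_v$ at the vertex of every pair. Define
\[
h_1\star\dots\star h_j=\sum_{\text{pairings }\pi}\sym[h]_\pi,
\]
and extend this multilinearly. The empty product is $1$.

We need Finner's inequality \cite{Fi}: if each of a set of independent variables enters at most $q$ of the functions $F_a$, then $\E\prod_a|F_a|\le\prod_a\|F_a\|_q$. For counting measures, the same holds if each variable enters at least $q$ functions. Both versions follow by applying H\"older's inequality to one variable at a time. With $q=2$, the inequality bounds $|[h]_\pi|$ by the product of the conditional $L^2$ norms of the $h_a$ given their singleton legs. These norms are independent and lie in $L^4$. So every contraction is a canonical $L^4$ kernel.

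The next lemma measures how far $U_n$ is from being multiplicative. It is proved in the appendix. Put $\tau_j=n^{-\max(3,j)/6}$.

\begin{lemma}\label{rem}
For $j\ge2$, the variable
\[
R=\sum_{S\subset[j]}(-1)^{j-|S|}U_n\bigl(\mathop{\star}_{a\in S}h_a\bigr)\prod_{a\notin S}U_n(h_a)
\]
is a sum of boundedly many variables $R'$, each of which omits a block and satisfies $\|R'\|_{4/j}\le C\tau_j$.
\end{lemma}

Given a vector $\bg$ and a polynomial $P=\sum_\beta c_\beta x^\beta$, put $P^\star=\sum_\beta c_\beta\bg^{\star\beta}$. Let $R_\beta$ be the variable $R$ for the list that contains each $g_i$ exactly $\beta_i$ times. Thus $R_0=1$, and $R_\beta=0$ if $|\beta|=1$. Apply the linear map $P\mapsto U_n(P^\star)$ to the Taylor expansion of $P$ at a point $x$, and then set $x=V_n$. This gives the identity
\begin{equation}\label{taylor}
U_n(P^\star)=\sum_\beta\frac{\partial^\beta P(V_n)}{\beta!}R_\beta.
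\end{equation}
Letting $n\to\infty$, we obtain $I(P^\star)=P(V)$. Equivalently, $I(h_1\star\dots\star h_j)=\prod_aI(h_a)$.

\begin{lemma}\label{gen}
There is a set of kernels, called generators, with the following properties. Every finite list of distinct generators is regular. Every $g\in\cK_\ell$ equals $P^\star$ for some finite list of generators, where $\deg P\le\max\{|\pi|:g_\pi\ne0\}$. If $\ell\ge1$ and $g$ is not decomposable, then $P$ has no critical point.
\end{lemma}

\begin{proof}
Let $\cK_{\ell,q}$ consist of the $g\in\cK_\ell$ for which, in \eqref{orth}, $g_\pi=0$ unless $|\pi|=q$. Symmetrized tensor products add both indices, so the space of decomposable kernels is the direct sum of its intersections with the $\cK_{\ell,q}$. For each $\ell,q\ge1$, choose an algebraic basis of a complement of this intersection in $\cK_{\ell,q}$. These are the generators, and regularity is immediate. By induction on $\ell$, every element of $\cK_{\ell,q}$ is a finite linear combination of symmetrized tensor products of generators whose indices add up to $(\ell,q)$. Each product has at most $q$ factors.

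Replace these products by $\star$-products. The difference consists of contractions of order less than $\ell$. They involve graphs with at most $q$ components, for the following reason. If $h_a\in\mathcal M_{G_a}$ and an edge of $G_a$ joins a paired leg to a singleton, then its variable enters only $h_a$ and is integrated out, so the contraction vanishes. In a nonzero contraction, the singletons therefore form a union of components of the $G_a$, and this union is the graph of the contraction. A second induction on $\ell$ gives $P$.

If $g$ is not decomposable, some generator of order $\ell$ occurs in $P$, and it occurs only in a linear term. The corresponding partial derivative is a nonzero constant.
\end{proof}

\subsection{An elliptic equation and its sublevel sets}

Fix $g=f_d/(\sqrt{d!}\,\|f_d\|_2)$ and write $g=P^\star$ in terms of generators $g_1,\dots,g_{r_0}$, with $1\le\deg P\le m$. For two kernels, put
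\[
\Gamma(h_1,h_2)=\sum_{\text{pairings }\pi}e(\pi)\sym[h]_\pi,
\]
where $e(\pi)$ is the number of pairs. Enlarge the list of generators to $\bg=(g_1,\dots,g_r)$ so that $\Gamma(g_i,g_j)=A_{ij}^\star$ for $i,j\le r_0$, with a symmetric polynomial matrix $A$. We regard $P$ as a polynomial on $\R^r$, so that $Z=P(V)$, and we use the notation of Theorem \ref{vector}. Put
\[
\omega(x)=2+|x|+\|A(x)^{-1}\|
\]
if $A(x)$ is positive definite, and $\omega(x)=\infty$ otherwise.

\begin{lemma}\label{ell}
We have $\phi\le C\omega^{-N}$ almost everywhere, and
\begin{equation}\label{pde}
\sum_{i,j\le r_0}A_{ij}\partial_i\partial_jP=\sum_{i\le r_0}\ell_ix_i\partial_iP-d\,P.
\end{equation}
\end{lemma}

\begin{proof}
Let $\mathsf N$ multiply each kernel by its order. Every pair lowers the order by two. Performing first the contractions between $h_a$ and $h_b$, we obtain
\[
\mathsf N(h_1\star\dots\star h_j)=\Bigl(\sum_a\ell_a\Bigr)h_1\star\dots\star h_j-\sum_{a\ne b}\Gamma(h_a,h_b)\star\mathop{\star}_{c\ne a,b}h_c.
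\]
Apply this to $\mathsf Ng=d\,g$ and then apply $I$. It follows that \eqref{pde} holds at $x=V$ almost surely. Since $V$ has a density, it holds identically.

Now attach an independent standard normal variable $G_v$ to each vertex, and put $\hat g_i=g_i\sum_{v\le\ell_i}G_v$ for $i\le r_0$. These kernels are symmetric and canonical. They also form a regular vector. Indeed, multiplication by $\prod_v(1+G_v)$, integration over the $G_v$, and application of $\prod_v(1-\Pi_v)$ together preserve tensor products and $L^4$, and they send $\hat g_i$ to $\ell_ig_i$.

Given $(X,Y)$, the vector $U_n(\hat\bg)$ is centred normal with covariances
\[
n^{-(\ell_i+\ell_j)/2}\sum_{\alpha,\alpha'}|\alpha\cap\alpha'|\,g_i(\alpha)g_j(\alpha')=U_n(\Gamma(g_i,g_j))+O_{L^2}(n^{-1/2}).
\]
Here $|\alpha\cap\alpha'|$ is the number of shared vertices. To obtain the equality, write $1=\Pi_v+(1-\Pi_v)$ at each shared vertex; by orthogonality, each factor $1-\Pi_v$ gains $n^{-1/2}$. Thus $A(V)$ is positive semidefinite, and Theorem \ref{vector} for $\hat\bg$ gives
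\[
\E\exp(-\langle A(V)t,t\rangle/2)\le C(1+|t|)^{-N}.
\]
Integrating against powers of $|t|$ shows that $A(V)$ is invertible and that $(\det A(V))^{-1/2}\|A(V)^{-1}\|^N$ is integrable. Since $\det A(V)$ has all moments, so does $\omega(V)$.

Finally, let $\omega(x)<\infty$. On the ball around $x$ of radius $c\min\{\phi(x),\omega(x)^{-C}\}$, we have $\phi\ge\phi(x)/2$ and $\omega\ge\omega(x)/2$. Hence $\omega(x)^N\phi(x)\min\{\phi(x),\omega(x)^{-C}\}^r$ is bounded for every $N$, with the exponent $C$ fixed. This gives the bound on $\phi$.
\end{proof}

Put $p_0=1$ and $p_j(x)=|\nabla^jP(x)|$ for $j\ge1$. Let $\cC$ be the set of critical values of $P$. It is finite, being semialgebraic and of measure zero.

\begin{lemma}\label{geo}
Let $\bar m=\max(4,m)$, $\theta_0=2/\bar m$, $\theta_1=1$, $\theta_2=1/2$, and $\theta_j=3/(2j)$ for $j\ge3$. For all $z\in\R$, $\delta>0$ and $0\le j\le m$,
\begin{align}
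\nu(|P-z|\le\delta p_j)&\le C\delta^{\theta_j},\label{g1}\\
\nu(|P-z|\le\delta p_j)&\le C_a\delta\qquad\text{if }\dist(z,\cC)\ge a,\label{g2}\\
\nu(|P-z|\le\delta|z|)&\le C\delta^{1/2}.\label{g3}
\end{align}
\end{lemma}

\begin{proof}
By Lemma \ref{ell}, $\nu$ is finite, so we may assume that $\delta<1/2$. By the same lemma, it suffices to prove the bounds for Lebesgue measure on $\{\omega\le K\}$, $K\ge2$, with constants $K^C$.

\emph{Step 1: a set of codimension two.}
Let $\Sigma$ be the set of points at which two partial derivatives of $P$, of any orders, vanish and have linearly independent gradients. It is semialgebraic, of dimension at most $r-2$. Put $\rho(x)=\min\{1,\dist(x,\Sigma)\}$. For $0<y\le1$, the set $\{|x|\le K,\ \rho\le y\}$ is covered by $K^Cy^{2-r}$ cubes of side $y$, by the covering bound for semialgebraic sets \cite[Chapter 5]{YC}.

There are finitely many directions $e$ such that $p_j\le C\max_e|\partial_e^jP|$ for $j\ge1$. For a nonzero polynomial $q$ of one variable and degree at most $m$, the inequality $|q|\le\delta|q^{(j)}|$ forces a complex root to lie within distance $m\delta^{1/j}$. Integrating along lines in each cube gives, for $j\ge1$ and all $\delta>0$,
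\begin{equation}\label{cube}
\vol\{|x|\le K,\ \rho\le y,\ |P-z|\le\delta p_j\}\le K^C\min\{y^2,y\delta^{1/j}\}.
\end{equation}
Taking $y=1$ proves \eqref{g1} for $j=1,2$. It also proves \eqref{g3}, because on that set \eqref{pde} gives $|z|\le2|P|\le K^C(p_1+p_2)$.

On the closed set $\{\dist(P,\cC)\ge a/2\}$, the function $1/p_1$ is continuous and semialgebraic, so it has polynomial growth \cite[Proposition 2.6.2]{BCR}. If $\dist(z,\cC)\ge a$ and $|x|\le K$, it follows that $p_j\le K^{C_a}(p_1+|P-z|)$ for all $j$. Now \eqref{g2} follows from \eqref{cube} with $j=1$ if $\delta K^{C_a}\le1/2$, and it is trivial otherwise.

\emph{Step 2: the first or the second derivative dominates.}
We claim that every $x$ with $\omega(x)\le K$ and $\rho=\rho(x)>0$ has a \emph{type} $j\in\{1,2\}$ such that, at $x$,
\begin{equation}\label{type}
p_i\le K^C\rho^{j-i}p_j\quad(i\ge j),\qquad\text{and}\qquad K^{-C}|P|\le p_2\le K^C|P|\quad\text{if }j=2.
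\end{equation}
Let $\Lambda=K^{C_1}$, where $C_1$ is large compared with the other constants in this step. Consider the $2m+1$ scales $h=\rho,\rho/\Lambda,\dots,\rho/\Lambda^{2m}$. The largest maximizer of $h^ip_i$ over $i\in[m]$ is monotone in $h$, so it takes one value $j$ at three consecutive scales. At the middle one,
\begin{equation}\label{dom}
h^ip_i\le\Lambda^{-1}h^jp_j\qquad(i\ge1,\ i\ne j),
\end{equation}
and $p_j>0$. Suppose that $j\ge3$, or that $j=2$ and $|P|\le p_2/\Lambda$. Let $\Xi=\nabla^jP(x)$, a symmetric tensor on $\R^{r_0}$, and let $\tr_A$ contract two of its indices with $A(x)$. Differentiating \eqref{pde} $j-2$ times and using \eqref{dom}, we get
\[
|\tr_A\Xi|\le K^C\Lambda^{-1}p_j.
\]

View $\Xi$ as a matrix whose rows are the gradients of the derivatives of order $j-1$. Let $e$ be its first right singular vector and $s_2$ its second singular value, with $s_2=0$ if $r_0=1$. By symmetry, projecting any one index of $\Xi$ onto $e$ changes $\Xi$ by at most $Cs_2$. Thus $|\Xi-be^{\otimes j}|\le Cs_2$ for some $b\in\R$. Since $|\tr_Ae^{\otimes j}|\ge1/K$, we obtain $p_j\le K^C(s_2+|\tr_A\Xi|)$, and hence $s_2\ge K^{-C}p_j$.

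By the Cauchy--Binet formula, there is a pair $F=(F_1,F_2)$ of derivatives of order $j-1$ such that the least singular value of $\nabla F(x)$ is at least $K^{-C}p_j$. By \eqref{dom}, $|F(x)|\le Chp_j/\Lambda$, and $|\nabla F-\nabla F(x)|\le Cp_j/\Lambda$ on the ball of radius $h$ around $x$. Apply the contraction principle in the plane through $x$ spanned by the two gradients. It gives a zero of $F$ in this ball at which $\nabla F$ has rank two. That zero lies in $\Sigma$, which contradicts $h<\rho$.

So $j\le2$, and $p_2\le\Lambda|P|$ if $j=2$. The rest of \eqref{type} follows from \eqref{dom} and \eqref{pde}.

\emph{Step 3: summation over scales.}
Let $i\ge3$, and consider the points of type $j$ with $y/2<\rho\le y$. By \eqref{type} and \eqref{cube}, those with $|P-z|\le\delta p_i$ have volume at most
\begin{equation}\label{shell}
K^Cy^2\min\{1,(\delta y^{-i})^{1/j}\}.
\end{equation}
This is at most $K^Cy^{1/2}\delta^{3/(2i)}$. Summing over $y=1,1/2,1/4,\dots$ proves \eqref{g1} for the index $i$.

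It remains to bound the volume of $\{|P-z|\le\delta\}$. Since $p_{\deg P}$ is a positive constant, \eqref{type} gives $1\le K^C\rho^{j-\bar m}p_j$. So \eqref{shell} applies with $i=\bar m$. Its sum over $y$ is at most $K^C\delta^{2/\bar m}$, unless $j=2$ and $\bar m=4$.

In that last case, $\rho^2\le K^Cp_2\le K^C|P|\le K^C(|z|+\delta)$. If $|z|\le2\delta$, the covering in Step 1 bounds the volume by $K^C\delta$. Otherwise $\rho\le K^C|z|^{1/2}$ and $p_2\ge K^{-C}|z|$, and \eqref{cube} bounds the volume by $K^C|z|^{1/2}(\delta/|z|)^{1/2}=K^C\delta^{1/2}$.
\end{proof}

\subsection{Completion of the proofs}

By \eqref{hoeff} and orthogonality,
\begin{equation}\label{Tn}
T_n=c_nT,\qquad T=U_n(P^\star)+R_*,\qquad c_n=1+O(n^{-1}).
\end{equation}
Here $R_*$ contains the terms of order greater than $d$, so $R_*=0$ if $k=d$. By splitting and \eqref{burk}, $R_*$ is a sum of boundedly many variables that omit a block and are $O(n^{-1/2})$ in $L^4$. Since $\phi\le C\phi^{1/16}$, \eqref{g3} gives
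\[
\sup_z|\P[Z\le z/c_n]-\P[Z\le z]|\le Cn^{-1/2}.
\]
Also, $\dist(z,\cC)\ge a$ implies $\dist(z/c_n,\cC)\ge a/2$ for large $n$. It is therefore enough to prove both theorems for $T$.

Let $\eta'$ be an independent copy of $\eta$, and put $T'=P(V_n+n^{-1/2}\eta')$. By Theorem \ref{vector}(i), the total variation distance between $T'$ and $Z$ is $O(n^{-1/2})$. Expand $T'$ and the derivatives in \eqref{taylor} around $\widetilde V_n$. By Lemma \ref{rem}, on $\{|\eta|\le1\}$,
\[
|T-P(\widetilde V_n)|+|T'-P(\widetilde V_n)|\le\sum_{j=0}^m\sum_l\xi_{jl}\,p_j(\widetilde V_n).
\]
The number of terms is bounded. Each $\xi_{jl}\ge0$ is free of $\eta$ and omits a block, and
\[
\|\xi_{0l}\|_4\le Cn^{-1/2},\qquad\|\xi_{jl}\|_{4/j}\le C\tau_j\quad(j\ge1).
\]
The terms with $j=0$ come only from $R_*$.

The event that exactly one of $T\le z$ and $T'\le z$ holds is independent of $\eta$. On this event, $z$ lies between $T$ and $T'$. Intersecting it with $\{|\eta|\le1\}$ gives
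\begin{equation}\label{final}
|\P[T\le z]-\P[T'\le z]|\le C\sum_{j,l}\P\bigl[|P(\widetilde V_n)-z|\le C\xi_{jl}\,p_j(\widetilde V_n)\bigr].
\end{equation}
Apply Theorem \ref{vector}(ii) with $u=|P-z|/p_j$, taken to be $\infty$ where $p_j=0$. By \eqref{g1}, each term is at most $Cn^{-1/2}+C\|\xi_{jl}^{\theta_j}\|_{4/3}$. This is $O(n^{-1/\bar m})$ for $j=0$ and $O(n^{-1/4})$ for every $j\ge1$. Theorem \ref{main} follows.

If $\dist(z,\cC)\ge a$, use \eqref{g2} instead. Since $\nu$ is finite, any exponent $\theta\le1$ is allowed. Taking $\theta=3/\max(3,j)$ makes every term in \eqref{final} $O(n^{-1/2})$. If $f_d$ is not decomposable, then $\cC$ is empty by Lemma \ref{gen}. Finally, a decomposable kernel has no component in $\cH_{[d]}$, so one connected principal support graph suffices for this. Theorem \ref{local} follows.\qed

\section{Proofs of other results}

\subsection{Proof of Theorem \ref{lower}}

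(a) Let the $X_v$ be standard normal and $f=X_1\cdots X_m$. Then $Z$ is a multiple of the $m$th Hermite polynomial of a standard normal variable. Write $Q(\xi,h)=\sup_y\P[y\le\xi\le y+h]$. The Hermite polynomial has a nonzero critical value. Together with \eqref{g3}, this gives
\[
c\sqrt h\le Q(\log|Z|,h)\le C\sqrt h,\qquad 0<h\le1.
\]
Let $X=(X_1,\dots,X_n)$. By homogeneity, $\log|T_n|=\xi+\xi'$, where $\xi$ is a function of $X/|X|$ and $\xi'=m\log(|X|/\sqrt n)$ is independent of $\xi$. The density of $\xi'$ is unimodal and at most $C\sqrt n$, and $\P[|\xi'|\le Cn^{-1/2}]\ge1/2$. So the density of $\log|T_n|$ is at most
\[
C\sqrt n\,Q(\xi,n^{-1/2})\le C\sqrt n\,Q(\log|T_n|,Cn^{-1/2})\le C\sqrt n\,(n^{-1/4}+\Delta_n).
\]
Taking $h=an^{-1/2}$, we obtain $c\sqrt a\,n^{-1/4}-4\Delta_n\le Ca(n^{-1/4}+\Delta_n)$. A small fixed $a$ proves (a).

(b) Let $X_v=(\zeta_v,G_v)$, with independent standard complex and real normal entries. Choose $f$ with $f_m=\operatorname{Re}(\zeta_1\cdots\zeta_m)$, $f_{m+1}=G_1\cdots G_{m+1}$, and no other Hoeffding terms. Then $Z$ has the law of a multiple of $\operatorname{Re}\zeta_1^m$. Put $\psi(y)=\operatorname{sgn}(y)|y|^{2/m}$. In polar coordinates one sees that $\P[Z\le y]-1/2$ is $O(|y|^{2/m})$ and is asymptotic to $c_1\psi(y)$ as $y\to0$, for some $c_1>0$.

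In \eqref{Tn}, $\sqrt nR_*$ is independent of $U_n(g)$, is bounded in $L^4$, and converges in law to a nonconstant variable $W$. By the proof of Theorem \ref{main}, the Kolmogorov distance between $U_n(g)$ and $Z$ is $O(n^{-1/4})=o(n^{-1/m})$. Hence
\[
n^{1/m}\P[|T_n|\le c_nn^{-1/2}]\to c_1\E\{\psi(1-W)+\psi(1+W)\}.
\]
With $Z$ in place of $T_n$, the limit is $2c_1$. Since $\psi(1-y)+\psi(1+y)<2$ for $y\ne0$, the two limits differ.

(c) Fix $b$ with $\max(p,3)<b<4$. Let $X_1$ be symmetric, with variance one and $\P[|X_1|>y]\sim cy^{-b}$, and let $f=X_1X_2$. Put $S=n^{-1/2}\sum X_v$, $Q=n^{-1}\sum X_v^2$ and $\delta=n^{2/b-1}$. Then $\sqrt2\,T_n=c_n(S^2-Q)$ with $c_n\ge1$, whereas $\sqrt2\,Z\ge-1$. By the stable limit theorem and the law of large numbers, the event
\[
1+2\delta\le Q\le2,\qquad n^{-1}\sum|X_v|^3\le C
\]
has probability at least $c$. On this event, the classical Berry--Esseen theorem, applied conditionally on the $|X_v|$, shows that $S^2\le\delta$ with probability at least $c\sqrt\delta-Cn^{-1/2}$. Thus $\Delta_n\ge cn^{1/b-1/2}$.\qed

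\subsection{Proof of Theorem \ref{ER}}

Let $y_e$ be the standardized indicator of the edge $e$, and put $W_H=U_n(\prod_{e\in E(H)}y_e)$. The kernel of the induced count is a positive multiple of $\sym\prod_e(1+a_ey_e/\sqrt{p(1-p)})$. So the coefficient of $W_H$ in \eqref{hoeff} is a positive multiple of $s(H)$. Let $K_{1,2}$ denote the $2$-star. The identity
\[
s(K_2)^2=s(2K_2)+4s(K_{1,2})+2\sum_{u\ne v}a_{uv}^2
\]
shows that $s(2K_2)<0$. Hence $d=4$ and $m=2$, and both upper bounds follow from Section 2.

Suppose that $2K_2$ is the only principal support graph. The same identity for the $y_e$ gives
\[
W_{K_2}^2=W_{2K_2}+4n^{-1/2}W_{K_{1,2}}+2+O_{L^2}(n^{-1}).
\]
Let $W$ list the $W_H$ for connected $H$ with two to five vertices. Its symmetrized kernels form a regular vector, and its limit is a nondegenerate normal vector. A disconnected graph on five vertices with no isolated vertex has a component $K_2$. By \eqref{hoeff} and Lemma \ref{rem} with $j=2$,
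\[
\sqrt8\,T_n=2-W_{K_2}^2+n^{-1/2}\bigl(4W_{K_{1,2}}+\Psi(W)\bigr)+O_{L^2}(n^{-1}),
\]
where every monomial of the polynomial $\Psi$ contains $W_{K_2}$ or a five-vertex coordinate. In particular, $\sqrt8\,Z\le2$.

Consider the box in which $|x_{K_2}|\le n^{-1/4}$, $x_{K_{1,2}}$ is within a small fixed distance of $2$, and the other coordinates are within that distance of $0$. By Theorem \ref{vector}(i), $W+n^{-1/2}\eta$ lies in this box with probability at least $cn^{-1/4}$. Except with probability $O(n^{-1/2})$, we have $|\eta|\le n^{1/8}$ and the last error term is at most $n^{-1/2}$ in absolute value. When all these events occur, $\sqrt8\,T_n>2$. Hence $\Delta_n\ge cn^{-1/4}$.\qed

\appendix
\section{Proofs of some lemmas}

\subsection{Proof of Lemma \ref{bias}}

If $\ell=1$, then $b_M(s)=(\E\cos^2(sM^{-1/2}g^\circ))^M\le e^{-cs^2}$ for $s\le c_0\sqrt M$, by Taylor's formula and the linear independence of the kernels. We treat general $\ell$ in four steps.

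\emph{Step 1: the limit.}
For $B\subset[\ell]$ and a canonical kernel $h$ on $B$, define $D_M(h)$ by the same formula, using the colours in $B$. Direct computation gives $\E D_M(h)D_M(h')\to\ell^{-|B|}\E hh'$, and variables belonging to different sets $B$ are uncorrelated. For $h\in\cH_B$, the enlarged kernel has only connected graphs, so the limit theorem of Section 2 gives joint asymptotic normality. Since distinct colours force distinct vertices, $D_M(\bigotimes_{B\in\pi}h_B)=\prod_{B\in\pi}D_M(h_B)$. By approximation in $L^2$,
\[
D_M(g)\xrightarrow{\ d\ }\ell^{-\ell/2}\sum_\pi\Bigl\langle g_\pi,\bigotimes_{B\in\pi}\xi_B\Bigr\rangle,
\]
where the $\xi_B$ are independent isonormal processes on the $\cH_B$. Let $b_\infty$ be the characteristic function of this limit.

For a Hilbert--Schmidt tensor $\Xi$ indexed by $\pi$, put $b(\Xi)=\E\exp(i\langle\Xi,\bigotimes\xi_B\rangle)$, with independent standard Gaussian arguments. Integrating a linear phase over one $\xi_B$ gives a positive function of the form $e^{-|\cdot|^2/2}$. The argument for \eqref{pos} therefore yields
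\begin{equation}\label{onepi}
|b_\infty(s)|\le b(\ell^{-\ell/2}sg_\pi)\qquad\text{for every }\pi.
\end{equation}
The same formula shows that $b(\Xi)$ does not decrease when a linear map of norm at most one is applied to an index of $\Xi$. In particular, $b(s\Xi)$ is nonincreasing in $s>0$.

\emph{Step 2: finite restrictions.}
This step follows \cite{BDE}. Regard $g_\pi$ as a multilinear form $T$ on the bounded elements of the spaces $\cH_B$, $B\in\pi$; these elements are dense. A choice $e$ of $K$ such elements $e_{B,1},\dots,e_{B,K}$ for each $B$ gives an array $T(e)$ of values, indexed by $[K]^\pi$. We claim that there is a $\pi$ for which these arrays are Zariski dense for every $K$.

Suppose that, for some $K$, a nonzero polynomial $F$ vanishes on all the $T(e)$, and take $F$ of least degree. After relabelling, its derivative $F'$ with respect to the entry $(1,\dots,1)$ is nonzero. By minimality, $F'(T(e))\ne0$ for some $e$. Replace each $e_{B,1}$ by $e_{B,1}+s_Bx_B$, and extract the coefficient of $\prod_Bs_B$ in the identity $F(T(e))=0$. This expresses $F'(T(e))\,T((x_B)_{B\in\pi})$ as a finite sum of products of at least two forms in disjoint sets of the $x_B$. Each of these forms is obtained by integrating $g_\pi$ against bounded functions in the remaining arguments, so it is given by a canonical $L^4$ kernel. Thus $\sym g_\pi$ is decomposable. If this happened for every $\pi$, then $g$ would be decomposable. The claim follows.

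\emph{Step 3: decay in the limit.}
Fix such a $\pi$ and $K\ge3$. As $e$ ranges over a finite-dimensional space, the Zariski closure of $\{T(e)\}$ is irreducible. These closures form a directed family, so one of maximal dimension contains all the others and is the whole space of arrays. On the corresponding finite-dimensional space, the polynomial map $e\mapsto T(e)$ is dominant, and hence is a submersion at some real point. By the implicit function theorem, there are a nonempty open set $O$ of arrays and a neighbourhood of $g$ in the span of the kernels of order $\ell$ with the following property. For each $g'$ in the neighbourhood, each $\Xi\in O$ is obtained from $g'_\pi$ by some $e$ in a fixed bounded set. By Step 1,
\[
b(sg'_\pi)\le b(cs\Xi),\qquad\Xi\in O.
\]

If $\Xi$ has independent standard normal entries and the $\xi_B$ are standard normal in $\R^K$, then
\[
\E b(s\Xi)=\E\exp\Bigl(-\frac{s^2}2\prod_B|\xi_B|^2\Bigr)\le Cs^{1-K}\prod_B\E|\xi_B|^{1-K}\le Cs^{1-K}.
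\]
Hence $\int_1^\infty s^{K-3}b(s\Xi)\,ds<\infty$ for almost every $\Xi$, and so for some $\Xi\in O$. For this $\Xi$, monotonicity gives $b(s\Xi)\le Cs^{2-K}$. Since $K$ is arbitrary, \eqref{onepi} and the compactness of the unit sphere give $|b_\infty(s)|\le Cs^{-N}$, uniformly in $g$.

\emph{Step 4: finite $M$.}
Apply Lemma \ref{swap} to $D_M(g)$ with $\psi(y)=e^{isy}$, and apply \eqref{pos} to the block omitted by $R$. The two factors in \eqref{pos} are then independent. For $s\ge1$ and large $M$, this gives
\begin{equation}\label{boot}
|b_M(s)-b_{2M}(s)|\le Cs^3M^{-1/2}\sup_{M'\ge cM,\ cs\le s'\le Cs}b_{M'}(s').
\end{equation}
We claim that, for every $J\ge0$,
\[
b_M(s)\le C_J\bigl(s^{-N}+(s^3M^{-1/2})^J\bigr).
\]
This is trivial if $J=0$, if $s\le1$, if $M$ is bounded, or if $s^3\ge\sqrt M$. Otherwise, sum \eqref{boot} over $M,2M,4M,\dots$, and use Step 3 and the claim for $J-1$. This proves the claim by induction. For $s\le M^{1/8}$ we have $s^3M^{-1/2}\le1/s$, so $J=N$ completes the proof.\qed

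\subsection{Proof of Lemma \ref{rem}}

\emph{Step 1: cancellation.}
Expand the term of $R$ indexed by $S$. The contracted pairs and the coincidences among the summation vertices define a diagram $\pi$. Its contracted pairs are exactly the pairs with both legs in $S$. Every other class has at most one leg in $S$. At each pair that is not contracted, write $1=\Pi_v+(1-\Pi_v)$.

The resulting terms are indexed by $\pi$ and by the set $\cP$ of all pairs at which $\Pi_v$ is applied. Call the classes of size at least two outside $\cP$ \emph{defects}. Let $q$ be the number of classes outside $\cP$, and let $l$ be the number of their legs. Then $R=\sum_{\pi,\cP}c_{\pi,\cP}F_{\pi,\cP}$, where
\[
F_{\pi,\cP}=n^{-l/2}\sum\ \prod_{v\in\cP}\Pi_v\prod_{\text{other pairs }v}(1-\Pi_v)\,h^\pi,
\qquad
c_{\pi,\cP}=\sum_S(-1)^{j-|S|}\prod_{i=0}^{e(S)-1}\Bigl(1-\frac{q+i}n\Bigr).
\]
The first sum assigns distinct vertices of $[n]$ to the $q$ classes. The second runs over the $S$ that contain at most one leg of each defect. Here $e(S)$ is the number of pairs of $\cP$ that do not have both legs in $S$, and the product is the normalized number of ways to choose their vertices. Step 2 shows that all the conditional expectations exist.

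Let $J_0$ be the set of kernels with no leg in a defect. The coefficient of $n^{-y}$ in the last product is a polynomial of degree at most $2y$ in $e(S)$, and $e(S)$ is quadratic in the indicators $\one\{a\in S\}$. The indicators with $a\in J_0$ are unrestricted. The alternating sum over them annihilates this coefficient when $4y<|J_0|$. Therefore
\begin{equation}\label{coef}
|c_{\pi,\cP}|\le Cn^{-|J_0|/4}.
\end{equation}

\emph{Step 2: moments.}
Split $F_{\pi,\cP}$, and let $F$ be one of the subsums; it omits a block. Call a class \emph{large} if it has at least three legs. For $H\subset[n]$, let $F_H$ be the part of $F$ in which the large classes receive vertices in $H$ and the other $q'$ summed classes receive vertices outside $H$. Then $F$ is $2^q$ times the average of $F_H$ over all $H$.

Given $\cF_H$, each remaining variable enters at most two of the kernels. By Finner's inequality,
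\[
\E\{(h^\pi)^2\mid\cF_H\}^{1/2}\le\prod_a\bar h_a,\qquad\bar h_a=\E\{h_a^4\mid\cF_H\}^{1/4}.
\]
Here $\bar h_a$ is a fixed $L^4$ kernel, evaluated on the $s_a$ legs of $h_a$ that lie in large classes. Put
\[
\Lambda_H=1+\sum_an^{-s_a}\sum_{\alpha:[s_a]\to H}\bar h_a(\alpha)^4,\qquad\Lambda=\Lambda_{[n]},
\]
so that $\Lambda_H\le\Lambda$ and $\E\Lambda\le C$.

Fix the vertices of the large classes. Each summand is annihilated by $\Pi_v$ at each of its other $q'$ vertices. So summands with different sets of such vertices are conditionally orthogonal, and their sum has conditional $L^2$ norm at most $Cn^{q'/2}\prod_a\bar h_a$. Now sum over the vertices of the large classes, using Finner's inequality for counting measure with exponent $4$. For each class of size three, insert an extra factor $1$, whose $\ell^4$ norm is at most $n^{1/4}$.

Including the normalization $n^{-l/2}$, a singleton contributes a factor $1$, a defect of size two or three contributes $n^{-1/2}$, and a defect of size $b\ge4$ contributes $n^{-b/4}$. If $\tau$ denotes the product of these factors, we have shown that
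\[
\E\{F_H^2\mid\cF_H\}\le C\tau^2\Lambda_H^{j/2}.
\]
Since $j\ge2$, it follows that $\E\{F_H^2\Lambda^{1-j/2}\}\le C\tau^2\E\Lambda_H\le C\tau^2$. Averaging over $H$ and applying H\"older's inequality, we obtain
\[
\|F\|_{4/j}\le\|F\Lambda^{1/2-j/4}\|_2\,(\E\Lambda)^{j/4-1/2}\le C\tau.
\]

A defect of size $b$ contributes at most $n^{-b/6}$, and the defects contain at least $j-|J_0|$ legs. With \eqref{coef}, this gives $\|c_{\pi,\cP}F\|_{4/j}\le Cn^{-j/6}$. If $j=2$, then either there is a defect or $|J_0|=2$, and the bound improves to $Cn^{-1/2}$.\qed

\end{document}
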